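# Deviation without a penalty: sharp rates and the copying threshold for Wasserstein GANs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vardanyan et al. proved that a Wasserstein GAN with a sufficiently large left-inverse penalty stays at distance of order $n^{-1/d}$ from the empirical distribution. We show that, for data from their model, every Lipschitz generator does so, with no penalty and no optimality assumption. For $d\ge3$ we determine the least possible deviation. It has order $\sqrt d\,n^{-1/d}\min(1,d/L)$ for $L$-Lipschitz generators, and requiring a $K$-Lipschitz left inverse adds $\sqrt d\,n^{-1/d}/K$. We then show that the penalty controls exact copying of training points, with a zero–one law at a critical penalty weight that we identify.

## 1. Setting and previous results

Let $\Omega=[0,1]^d$, let $U$ have the uniform law $\mathcal U$ on $\Omega$, and let $\mu_g$ be the law of $g(U)$. The data $\mathcal X=\{X_1,\dots,X_n\}\subset\mathbb R^D$ have empirical measure $P_n$.

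Let $\mathcal G_L$ be the set of $L$-Lipschitz maps $\Omega\to[0,1]^D$. Let $\mathcal H_K$ be the set of $K$-Lipschitz maps $[0,1]^D\to\Omega$, extended to $\mathbb R^D$ by first projecting onto the cube. For $q\ge1$ put
$$W(g)=W_1(\mu_g,P_n),\qquad \operatorname{pen}(g)=\min_{h\in\mathcal H_K}\mathbb E|h(g(U))-U|^q,$$
$$F(L)=\min_{g\in\mathcal G_L}\{W(g)+\lambda\operatorname{pen}(g)\}.$$
Minimizers exist by Arzelà–Ascoli, and $\hat g_L$ denotes any measurable choice of one. This is the LIPERM estimator of [1]. The case $\lambda=0$ is the Wasserstein GAN, and $\lambda=\infty$ means the constraint $\operatorname{pen}(g)=0$. Throughout,
$$r=\sqrt d\,n^{-1/d},\qquad \tau=\lambda r^{q-1}.$$
The volume $V_d$ of the unit ball satisfies $2/\sqrt d\le V_d^{1/d}\le\sqrt{2\pi e/d}$. Hence
$$nV_dt^d\le(5t/r)^d.\tag{1}$$

**The theorem to be improved.** The main theorem of Vardanyan, Hunanyan, Galstyan, Minasyan and Dalalyan [1] says that every $\varepsilon$-minimizer $\hat g$ satisfies
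$$W(\hat g)\ge\frac1{2K(1+(2V_dn)^{1/d})}-\frac1{K\lambda^{1/q}}\Big(\inf_{\operatorname{pen}(g)=0}W(g)+\varepsilon\Big)^{1/q}.\tag{2}$$
Subclasses of $\mathcal G_L$ and $\mathcal H_K$ are also allowed there. The right side is at most $r/(4K)$. It is nonpositive whenever $K\tau\le2/5$, because the infimum is at least $r/(10K)$ by Theorem 1(b) below. Exact copying is ruled out in [1] only for $\lambda=\infty$. I know of no later improvement of (2).

**Other related results.**

- Stéphanovitch et al. [2] study the unpenalized problem in latent dimension one. For $d=D=1$ and $L\ge n\max_i(X_{(i+1)}-X_{(i)})$, they show that its value is $\frac1{4L}\sum_i(X_{(i+1)}-X_{(i)})^2$ and that the optimal law has atoms at the data. They also treat $D>1$, with $d=1$ and sample-dependent $L$.
- Gaussian isoperimetry forces a Lipschitz generator to put mass between separated modes [3–6]. For $n$ equally weighted modes with separation $\rho$, the bounds in [3,5] have order at most $\rho\sqrt{\log n}/L$. At the spacing $\rho\approx n^{-1/d}$ of a sample, this mass tends to zero and accounts for a deviation of only $n^{-2/d}\sqrt{\log n}/L$.
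- Bi et al. [7] determine the price of novelty under a different criterion, the bias of the average output law in a cell model.

## 2. New results

We use two hypotheses on i.i.d. data with law $P^*$.

**(M)** $X_i=g^*(U_i)$, where the $U_i$ are i.i.d. uniform on $\Omega$ and $g^*\in\mathcal G_{L_*}$ has a left inverse $h^*\in\mathcal H_{K_*}$.

**(S)** $P^*(B(x,t))\le V_d(K_*t)^d$ for all $x$ and $t>0$.

Hypothesis (M) is the well-specified setting of [1, Remarks 1–2]. It implies (S), since $|g^*(u)-x|\le t$ forces $|u-h^*(x)|\le K_*t$. Hypothesis (S) is preserved when independent noise of any size is added to the data.

**Theorem 1 (deviation without a penalty).** Let $d\ge1$ and $n\ge6$. Put $\rho_i=\min_{j\ne i}|X_i-X_j|$ and $\gamma=\sqrt d\,((n/2)^{1/d}-1)$.

(a) For arbitrary data and every $L$-Lipschitz $g:\Omega\to\mathbb R^D$,
$$W(g)\ge\frac1{16n}\sum_{i=1}^n\rho_i\min\Big\{1,\frac{\gamma\rho_i}{5L}\Big\}.$$

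(b) For arbitrary data and every $g$,
$$KW(g)+\operatorname{pen}(g)^{1/q}\ge\frac d{d+1}(nV_d)^{-1/d}\ge\frac r{10}.$$

(c) Assume (S) and $n\ge2^{d+1}$. With probability at least $\max\{3/4,\,1-2e^{-n/32}\}$, simultaneously for all $L>0$ and all $L$-Lipschitz $g$,
$$W(g)\ge\frac r{1280K_*}\min\Big\{1,\frac d{800K_*L}\Big\}.$$

Part (b) is the argument of [1] with the classical quantization constant [8]. It implies (2), also for subclasses, because $\lambda\operatorname{pen}(\hat g)\le\inf_{\operatorname{pen}(g)=0}W(g)+\varepsilon$.

Parts (a) and (c) are new. They involve neither $\lambda$, nor the optimization error, nor a misspecification term. Some spread of the data is needed: if all $X_i$ coincide, a constant generator has $W(g)=0$.

In Theorems 2 and 3 we assume
$$\text{(M)},\qquad d\ge3,\qquad n\ge2^{d+1},\qquad 1\le q\le2,\qquad K\ge K_*.$$
The constant $C$ and those implicit in $\lesssim$ and $\asymp$ depend **only on $L_*$ and $K_*$**. In particular, they do not depend on $d$ or $D$.

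**Theorem 2 (sharp rates).** Let $L\ge L_*$ and $\alpha=\min\{1,d/L\}$. For every $\lambda\in[0,\infty]$,
$$\mathbb EF(L)\asymp r\big(\alpha+\min\{\tau,1/K\}\big),\qquad r\alpha\lesssim\mathbb EW(\hat g_L)\le\mathbb EF(L).\tag{3}$$
Moreover,
$$\mathbb EW(\hat g_L)\asymp\begin{cases}r\alpha&\text{if }\min\{\tau,1/K\}\le\alpha,\\ r(\alpha+1/K)&\text{if }K\tau\ge C.\end{cases}$$

Thus Theorem 1 is sharp jointly in $n,d,L,K$. Even under the hard constraint, (2) is too small by a factor of order $d$ when $L=K\ge d$.

**Theorem 3 (the copying threshold).** Let $\Lambda\ge\max\{L_*,dK\}$.

(a) If $K\tau\le1$, then
$$\frac1\Lambda\int_\Lambda^{2\Lambda}\mathbb E\,\mathrm{TV}(\mu_{\hat g_L},P_n)\,dL\lesssim\Big(\frac d\Lambda+\tau\Big)^{d/(d+1)}+(K\tau)^{1/q}.$$

(b) If $0<\lambda<\infty$ and $L\ge\Lambda$, then for every $t>0$,
$$\mathbb E\,\mu_{\hat g_L}\{x:\operatorname{dist}(x,\mathcal X)\le tr/K\}\le(10t)^d+\frac C{K\tau t^q}.$$
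In particular, $\mathbb E\,\mu_{\hat g_L}(\mathcal X)\lesssim(K\tau)^{-d/(d+q)}$.

The probability of generating an exact training point is $\mu_g(\mathcal X)$, which is at least $1-\mathrm{TV}(\mu_g,P_n)$. Define
$$\lambda_c=\frac1K\Big(\frac{n^{1/d}}{\sqrt d}\Big)^{q-1}.$$
Let $\Lambda/d\to\infty$ and average over $L\in[\Lambda,2\Lambda]$. The copying probability then **tends to one if $\lambda/\lambda_c\to0$, and to zero if $\lambda/\lambda_c\to\infty$**.

This separates deviation from non-replication. Take $\lambda=0$ and let $\Lambda$ be a large constant multiple of $d$. The minimizers deviate by order $r$, the order called maximal in [1]. Yet on average they output an exact training point with probability at least $0.99$, for every $n\ge 2^{d+1}$.

The last result removes any link between the latent dimension and the dimension of the data. For independent $Y,Y'\sim\mu$, define the spread
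$$\sigma(\mu)=\sup_{\operatorname{Lip}(f)\le1}\mathbb E|f(Y)-f(Y')|.$$

**Theorem 4 (arbitrary latent dimension).** Let $n\ge2$, $m\ge1$ and $r_0>0$. Suppose the data are i.i.d. with $nP^*(B(x,t))\le(t/r_0)^m$ for all $x,t$. Put $s=r_0/(4e^2)$ and $k_0=\lceil3\log n\rceil$.

With probability at least $1-2n^{-2}$, the following holds for every $p\ge1$, for $Z$ uniform on $[0,1]^p$ or standard Gaussian in $\mathbb R^p$, and for every $L>0$ and $L$-Lipschitz $g$. The law $\mu$ of $g(Z)$ satisfies
$$\mu\{x:\operatorname{dist}(x,\mathcal X)\ge s\}\ge\frac{\sigma(\mu)-4sk_0}{3L},$$
and every probability measure $Q$ on $\mathcal X$ satisfies
$$W_1(\mu,Q)\ge\frac{s\,(\sigma(Q)-4sk_0)}{3L+2s}.$$

Under (M), take $m=d$ and $r_0=r/(5K_*)$. Testing with the first coordinate of $h^*/K_*$ gives $\liminf_n\sigma(P_n)\ge1/(3K_*)$ almost surely. So for fixed $d$, large $n$ and $L\ge1$, the lower bound of order $n^{-1/d}/L$ holds in every latent dimension.

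**Scope.** Theorems 1 and 4 apply to any architecture and any training algorithm. Theorems 2 and 3 concern exact minimizers over the full Lipschitz classes. Theorem 3(a) is proved on average over $L$, not for each $L$. In the window $\alpha<\tau<C/K$, I determine the order of $\mathbb EF(L)$ but only bound $\mathbb EW(\hat g_L)$ by (3).

## 3. Proof of Theorem 1

Given $g$, couple $U$ with a uniform index $I\in\{1,\dots,n\}$ so that $Y=g(U)$ and $\Delta=|Y-X_I|$ satisfy
$$\mathbb E\Delta=W(g).\tag{4}$$
This is possible by gluing an optimal coupling of $\mu_g$ and $P_n$ to the law of $(U,g(U))$.

**(a)** The open balls $B_i=B(X_i,\rho_i/2)$ are disjoint. Therefore the numbers
$$c_i=\mathbb E[\Delta;\,I=i]+\mathbb E[\Delta;\,Y\in B_i]$$
sum to at most $2W(g)$. It suffices to show, when $\rho_i>0$, that
$$c_i\ge\frac{\rho_i}{8n}\min\Big\{1,\frac{\gamma\rho_i}{5L}\Big\}.\tag{5}$$
Let $A=\{u\in\Omega:|g(u)-X_i|\le\rho_i/4\}$, a compact set of volume $|A|$.

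*Case 1: $|A|\le1/(2n)$.* The event $\{I=i,\ U\notin A\}$ has probability at least $1/(2n)$, and $\Delta>\rho_i/4$ on it. This gives (5).

*Case 2: $|A|\ge2/n$.* The event $\{U\in A,\ I\ne i\}$ has probability at least $1/n$. On it, $Y\in B_i$ and $\Delta\ge3\rho_i/4$. This gives (5).

*Case 3: $1/(2n)<|A|<2/n$.* Put
$$t=\min\{1,\rho_i/(5L\sqrt d)\},\qquad A'=(1-t)A+t\Omega.$$
Then $A\subset A'\subset\Omega$, and every point of $A'$ is within $t\sqrt d$ of $A$. If $U\in A'\setminus A$, it follows that
$$\rho_i/4<|Y-X_i|\le\rho_i/4+\rho_i/5<\rho_i/2.$$
So $Y\in B_i$ and $\Delta>\rho_i/4$, whatever the value of $I$.

Let $\omega=|A|^{1/d}$. The Brunn–Minkowski inequality gives $|A'|\ge(\omega+t(1-\omega))^d$. Hence
$$|A'\setminus A|\ge dt|A|\Big(\frac1\omega-1\Big)\ge\frac{t\sqrt d\,\gamma}{2n}\ge\frac1{2n}\min\Big\{1,\frac{\gamma\rho_i}{5L}\Big\}.$$
The last step uses $\sqrt d\,\gamma\ge\log(n/2)\ge1$. This proves (5).

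**(b)** Let $h$ attain $\operatorname{pen}(g)$. Then
$$\operatorname{dist}(U,h(\mathcal X))\le|U-h(Y)|+K\Delta.$$
The right side has mean at most $\operatorname{pen}(g)^{1/q}+KW(g)$. The left side has mean at least
$$\int_0^\infty(1-nV_dt^d)_+\,dt=\frac d{d+1}(nV_d)^{-1/d},$$
which is at least $r/10$ by (1).

**(c)** Put $t=r/(40K_*)$ and $N=\#\{i:\rho_i\le t\}$. By (S) and (1), any union of at most $n$ balls of radius $t$ has $P^*$-measure at most $1/8$. So $\mathbb EN\le n/8$, and $\mathbb P(N>n/2)\le1/4$.

Next, let $N^-$ count the indices $i$ for which $|X_i-X_j|\le t$ for some $j<i$. Define $N^+$ in the same way with $j>i$. Then $N\le N^-+N^+$. Revealing the data forwards or backwards shows that each of $N^\pm$ is stochastically dominated by $\mathrm{Bin}(n,1/8)$. Hoeffding's inequality gives $\mathbb P(N>n/2)\le2e^{-n/32}$.

Finally, $n\ge2^{d+1}$ implies $\gamma\ge\sqrt d\,n^{1/d}/4=d/(4r)$. On the event $N\le n/2$, part (a) yields
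$$W(g)\ge\frac t{32}\min\Big\{1,\frac{dt}{20rL}\Big\},$$
which is the claim. ∎

## 4. A matching construction and the proof of Theorem 2

The construction is a Moreau–Yosida regularization of the Brenier map. Such regularizations and smooth Brenier potentials appear, for other purposes, in [9,10]. What we need is the gain of a factor $(d+1)a$ in (iii).

**Lemma 5.** Let $\nu$ be uniform on distinct points $u_1,\dots,u_n\in\Omega$. For $a\in(0,1]$ and $b\in[0,1]$, there is a map $\varphi:\Omega\to\Omega$ such that:

(i) $b|v-v'|\le|\varphi(v)-\varphi(v')|\le|v-v'|/a$ for all $v,v'$;

(ii) $\mathbb E|\varphi(U)-U|^2\le W_2^2(\mathcal U,\nu)$;

(iii) $W_1(\mu_\varphi,\nu)\le\big(2\min\{1,(d+1)a\}+b\big)W_2(\mathcal U,\nu)$.

*Proof.* For $a=1$ take the identity. Assume $a<1$.

By the semi-discrete form of Brenier's theorem [11], the optimal quadratic transport from $\mathcal U$ to $\nu$ is $T=\nabla\psi$, where $\psi(u)=\max_i(u\cdot u_i-\beta_i)$ for suitable constants $\beta_i$. The cell $C_i\subset\Omega$ on which the $i$-th term is maximal has volume $1/n$. We regard $\psi$ as a convex function on $\mathbb R^d$. All its subgradients lie in $\Omega$. Put
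$$M=\int_\Omega|T-\mathrm{id}|\le W_2(\mathcal U,\nu).$$

*Step 1: regularization.* Every $v\in\Omega$ has a unique representation
$$v=(1-a)u+ax,\qquad u\in\mathbb R^d,\quad x\in\partial\psi(u).$$
Indeed, this is the optimality condition for the strongly convex function $u\mapsto(1-a)|u|^2/2+a\psi(u)-v\cdot u$. Define $S(v)=x\in\Omega$. Monotonicity of $\partial\psi$ gives
$$(S(v)-S(v'))\cdot(v-v')\ge a|S(v)-S(v')|^2.$$
Thus $S$ is monotone and $1/a$-Lipschitz.

For almost every $v$, monotonicity also gives $(x-T(v))\cdot(u-v)\ge0$. Since $u-v=\frac a{1-a}(v-x)$, this reads $|x-v|^2\le(T(v)-v)\cdot(x-v)$. Therefore
$$|S(v)-v|\le|T(v)-v|\quad\text{a.e.}\tag{6}$$

*Step 2: the sets where $S$ is constant.* We have $S=u_i$ on $C_i'=(1-a)C_i+au_i\subset\Omega$. In particular, these sets are disjoint. Put
$$R=\Omega\setminus\bigcup_iC_i',\qquad\theta=(1-a)^d,\qquad T_a=(1-a)\,\mathrm{id}+aT.$$
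For bounded measurable $\chi$, a change of variables on each cell gives
$$\int_R\chi=\int_\Omega\chi-\theta\int_\Omega\chi\circ T_a.\tag{7}$$
Take $\chi=|S-\mathrm{id}|$. Then $\chi\circ T_a=(1-a)|T-\mathrm{id}|$, so (6) yields
$$\int_R|S-\mathrm{id}|\le\big(1-(1-a)^{d+1}\big)M.\tag{8}$$

*Step 3: duality.* Let $f$ be 1-Lipschitz with $\int f\,d\nu=0$. Then $\int_\Omega f=\int_\Omega(f-f\circ T)\le M$. By (7),
$$\int_Rf=(1-\theta)\int_\Omega f+\theta\int_\Omega(f-f\circ T_a)\le(1-\theta+\theta a)M=\big(1-(1-a)^{d+1}\big)M.$$
The sets $C_i'$ have equal volumes, so $f\circ S$ integrates to zero over their union. Using (8),
$$\int_\Omega f\circ S=\int_Rf\circ S\le\int_Rf+\int_R|S-\mathrm{id}|\le2\big(1-(1-a)^{d+1}\big)M.$$
By Kantorovich–Rubinstein duality, $W_1(\mu_S,\nu)\le2\min\{1,(d+1)a\}M$.

*Step 4: conclusion.* Let $\varphi=(1-b)S+b\,\mathrm{id}$. This map is $1/a$-Lipschitz and satisfies $(\varphi(v)-\varphi(v'))\cdot(v-v')\ge b|v-v'|^2$, which proves (i). Inequality (6) gives (ii). It also gives $\int_\Omega|\varphi-S|\le bM$, and (iii) follows. ∎

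The rate in the next lemma is classical. We include a proof, by the heat-flow method of [12], to obtain a constant independent of $d$.

**Lemma 6.** Let $d\ge3$ and $n\ge2^{d+1}$. The empirical measure $\nu$ of $n$ i.i.d. uniform points of $\Omega$ satisfies $\mathbb EW_2^2(\mathcal U,\nu)\le15r^2$.

*Proof.* Let $\nu_t$ be the Neumann heat evolution of $\nu$ at time $t=n^{-2/d}$. It is obtained by adding $N(0,2tI)$ noise and folding back into the cube. So $W_2^2(\nu,\nu_t)\le2dt$.

Peyre's inequality [13] states that $W_2(\mathcal U,\nu_t)\le2\|\nu_t-\mathcal U\|_{\dot H^{-1}(\mathcal U)}$, where this norm is dual to $\|\nabla f\|_{L^2(\mathcal U)}$. In the orthonormal cosine basis, each nonconstant coefficient of $\nu$ has second moment $1/n$. Hence
$$\mathbb EW_2^2(\mathcal U,\nu_t)\le\frac4n\sum_{k\in\mathbb N_0^d\setminus\{0\}}\frac{e^{-2\pi^2|k|^2t}}{\pi^2|k|^2}=\frac8n\int_t^\infty(\vartheta(z)^d-1)\,dz,$$
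where $\vartheta(z)=\sum_{j\ge0}e^{-2\pi^2j^2z}\le1+0.2z^{-1/2}$.

By convexity, $\vartheta(z)^d\le0.8\,(1.25)^d+0.2z^{-d/2}$. For $z\ge1$ we also have $\vartheta(z)^d-1\le(1.2)^de^{-2\pi^2(z-1)}$. Splitting at $z=1$, the integral is at most $(1.25)^d+0.4nt$. This is at most $2nt$, because $nt\ge n^{1/3}\ge2^{d/3}\ge(1.25)^d$. Therefore
$$\mathbb EW_2^2(\mathcal U,\nu)\le4dt+32t\le15dt=15r^2.\qquad∎$$

**Proof of Theorem 2.** *Upper bound.* Apply Lemma 5 to the empirical measure $\nu$ of $U_1,\dots,U_n$, with $a=L_*/L$. The map $g=g^*\circ\varphi$ belongs to $\mathcal G_L$, and
$$W(g)\le L_*W_1(\mu_\varphi,\nu)\lesssim(\alpha+b)W_2(\mathcal U,\nu).$$
We make two choices of $b$.

- Take $b=K_*/K$. By (i) and Kirszbraun's theorem, followed by projection onto $\Omega$, the inverse of $\varphi$ extends to a $1/b$-Lipschitz map $\Omega\to\Omega$. Composing it with $h^*$ gives a left inverse of $g$ in $\mathcal H_K$. So $\operatorname{pen}(g)=0$, and Lemma 6 gives $\mathbb EF(L)\lesssim r(\alpha+1/K)$.
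- Take $b=0$. Using $h=h^*$, property (ii) and $q\le2$, we get $\operatorname{pen}(g)\le W_2^q(\mathcal U,\nu)$. Lemma 6 gives $\mathbb EF(L)\lesssim r\alpha+\lambda r^q=r(\alpha+\tau)$.

*Lower bound.* Theorem 1(c) gives $\mathbb EF(L)\ge\mathbb EW(\hat g_L)\gtrsim r\alpha$. By Theorem 1(b), every $g$ satisfies $W(g)\ge r/(20K)$ or $\operatorname{pen}(g)\ge(r/20)^q$. Hence $F(L)\ge\frac r{400}\min\{\tau,1/K\}$. This proves (3), and with it the first case of the final assertion.

*The case $K\tau\ge C$.* If $\alpha\ge1/K$, the claim follows from (3). Otherwise $\mathbb EF(L)\le C_1r/K$ for some $C_1=C_1(L_*,K_*)$. If $K\tau\ge400C_1$, Jensen's inequality gives
$$\mathbb E\operatorname{pen}(\hat g_L)^{1/q}\le\Big(\frac{C_1r}{K\lambda}\Big)^{1/q}=r\Big(\frac{C_1}{K\tau}\Big)^{1/q}\le\frac r{20}.$$
Theorem 1(b) then yields $\mathbb EW(\hat g_L)\ge r/(20K)$. ∎

## 5. Proof of Theorem 3

For part (a), we push a minimizer slightly towards the data. Unless it already copies, this lowers the objective at a definite rate. The perturbation increases the Lipschitz constant, and we control that effect by averaging over $L$, in the spirit of Struwe's monotonicity trick [14].

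The function $F$ is nonincreasing in $L$ and continuous in the data. Define the nonnegative measurable quantity
$$\dot F(L)=\liminf_{k\to\infty}k\big[F(L)-F((1+1/k)L)\big].$$
Fatou's lemma and the dilation invariance of $dL/L$ give
$$\int_\Lambda^{2\Lambda}\dot F(L)\frac{dL}L\le\liminf_{k\to\infty}k\int_\Lambda^{(1+1/k)\Lambda}F(L)\frac{dL}L\le F(\Lambda).\tag{9}$$

**Lemma 7.** Fix data in $[0,1]^D$, a finite $\lambda\ge0$, and $s>0$. Let $\beta(s)$ be the fraction of indices with $\rho_i<2s$. Every minimizer $g$ in the definition of $F(L)$ satisfies
$$\mathrm{TV}(\mu_g,P_n)\le\beta(s)+\frac{\dot F(L)+2F(L)}s+qK\lambda^{1/q}F(L)^{1-1/q},$$
with the convention $0^0=1$.

*Proof.* Let $J=\{i:\rho_i\ge2s\}$. The open balls $B(X_i,s)$, $i\in J$, are disjoint. Let $\eta>0$. If $i\in J$ and $t=|x-X_i|\in(0,s)$, set
$$\Psi_\eta(x)=X_i+\big((1+\eta)t-\eta s\big)_+\frac{x-X_i}t,\qquad w(x)=s-t.$$
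At all other points, set $\Psi_\eta(x)=x$ and $w(x)=0$.

On the $i$-th ball, $\Psi_\eta(X_i+y)=X_i+(1+\eta)(y-\Pi y)$, where $\Pi$ is the projection onto the centred ball of radius $\eta s/(1+\eta)$. The map $\mathrm{id}-\Pi$ is 1-Lipschitz, and $\Psi_\eta$ is the identity on the boundary sphere. Splitting a segment at these spheres shows that $\Psi_\eta$ is globally $(1+\eta)$-Lipschitz. It moves points along segments towards the data, so it preserves $[0,1]^D$. Thus $\Psi_\eta\circ g\in\mathcal G_{(1+\eta)L}$. Also,
$$\frac{|\Psi_\eta(x)-x|}\eta\le w(x)\le s,\qquad\lim_{\eta\downarrow0}\frac{|\Psi_\eta(x)-x|}\eta=w(x).\tag{10}$$

*Transport term.* Use the coupling (4), and let $\mathcal A=\{I\in J,\ \Delta<s\}$. On $\mathcal A$,
$$|\Psi_\eta(Y)-X_I|=\Delta-|\Psi_\eta(Y)-Y|.$$
Off $\mathcal A$ we have $w(Y)\le\Delta$. Indeed, if $w(Y)>0$ there, then $Y\in B(X_j,s)$ for some $j\in J$ with $j\ne I$, and so $\Delta>s$. Hence $|\Psi_\eta(Y)-X_I|\le(1+\eta)\Delta$ off $\mathcal A$. By (10) and dominated convergence,
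$$\limsup_{\eta\downarrow0}\frac{W(\Psi_\eta\circ g)-W(g)}\eta\le W(g)-\mathbb E[w(Y);\mathcal A].$$
Pointwise, $s\,\mathbf 1\{I\in J,\ Y\ne X_I\}\le w(Y)\mathbf 1_{\mathcal A}+\Delta$. The last upper limit is therefore at most
$$2F(L)-s\,\mathbb P(I\in J,\ Y\ne X_I).$$

*Penalty term.* Keep the $h$ that is optimal for $g$. By (10) and Minkowski's inequality,
$$\operatorname{pen}(\Psi_\eta\circ g)\le\big(\operatorname{pen}(g)^{1/q}+K\eta s\big)^q.$$
Since $\lambda\operatorname{pen}(g)\le F(L)$, the upper right derivative of $\lambda\operatorname{pen}(\Psi_\eta\circ g)$ at $\eta=0$ is at most $qKs\lambda^{1/q}F(L)^{1-1/q}$.

*Conclusion.* The map $\Psi_\eta\circ g$ is a competitor for $F((1+\eta)L)$. Hence
$$\dot F(L)\ge s\,\mathbb P(I\in J,\ Y\ne X_I)-2F(L)-qKs\lambda^{1/q}F(L)^{1-1/q}.$$
Finally, $\mathrm{TV}(\mu_g,P_n)\le\mathbb P(Y\ne X_I)\le\beta(s)+\mathbb P(I\in J,\ Y\ne X_I)$. ∎

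**Proof of (a).** By Lemma 7, inequality (9) and the monotonicity of $F$,
$$\frac1\Lambda\int_\Lambda^{2\Lambda}\mathrm{TV}(\mu_{\hat g_L},P_n)\,dL\le\beta(s)+\frac{4F(\Lambda)}s+2K\lambda^{1/q}F(\Lambda)^{1-1/q}.$$
Put $\delta=d/\Lambda+\tau$ and $s=r\delta^{1/(d+1)}/(10K_*)$. We bound the expectations of the three terms.

- By (S) and (1), $\mathbb E\beta(s)\le(10K_*s/r)^d=\delta^{d/(d+1)}$.
- By Theorem 2, $\mathbb EF(\Lambda)\lesssim r\delta$, so the second term has mean $\lesssim\delta^{d/(d+1)}$.
- By Jensen's inequality, the third term has mean $\lesssim(K\tau)^{1/q}(K\delta)^{1-1/q}$, and $K\delta\le2$ by hypothesis.

Adding these bounds proves (a).

**Proof of (b).** Since $L\ge dK$, Theorem 2 gives $\mathbb EF(L)\lesssim r/K$. Hence $\mathbb E\operatorname{pen}(\hat g_L)\lesssim r^q/(K\tau)$.

Fix the data and let $h$ attain $\operatorname{pen}(\hat g_L)$. If $\operatorname{dist}(\hat g_L(U),\mathcal X)\le tr/K$, then
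$$\operatorname{dist}(U,h(\mathcal X))\le2tr\qquad\text{or}\qquad|h(\hat g_L(U))-U|>tr.$$
The first event has probability at most $(10t)^d$ by (1). The second has probability at most $\operatorname{pen}(\hat g_L)/(tr)^q$. Averaging over the data gives the first bound. For the second, take $t=(K\tau)^{-1/(d+q)}/10$. ∎

## 6. Proof of Theorem 4

**Step 1: chains through many data points are long.** This is a path-counting argument of the kind used in Euclidean first-passage percolation [15]. Put $\xi=m/(4s)$. For every $x$,
$$\mathbb Ee^{-\xi|X_1-x|}=\int_0^\infty\xi e^{-\xi t}P^*(B(x,t))\,dt\le\frac{\Gamma(m+1)}{n(\xi r_0)^m}\le\frac{e^{-2m}}n,$$
because $\xi r_0=me^2$ and $\Gamma(m+1)\le m^m$.

For distinct indices $i_0,\dots,i_k$, successive conditioning and Markov's inequality give
$$\mathbb P\Big(\sum_{j=1}^k|X_{i_j}-X_{i_{j-1}}|<4sk\Big)\le e^{mk}\Big(\frac{e^{-2m}}n\Big)^k.$$
There are at most $n^{k+1}$ such sequences, and $\sum_{k\ge k_0}ne^{-mk}\le2n^{-2}$. So, with the stated probability, every such sequence with $k\ge k_0$ has length at least $4sk$. The rest of the proof is deterministic on this event.

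**Step 2: contracting the balls around the data.** Give a step from $x$ to $y$ cost zero if both points lie in a common closed ball $\bar B(X_i,s)$, and cost $|x-y|$ otherwise. Let $\kappa(x,y)$ be the infimum of the total cost over finite chains from $x$ to $y$. This is a pseudometric, and we claim that
$$\tfrac12|x-y|-2sk_0\le\kappa(x,y)\le|x-y|.\tag{11}$$

The upper bound is clear, as is the lower bound for a chain with no free step. In any other chain we may shortcut repeated uses of a ball, so that the free steps use distinct balls $i_0,\dots,i_k$, in this order. The cost is then at least $\ell-2s(k+1)$, where $\ell\ge|x-y|$ is the length of the polygon $x,X_{i_0},\dots,X_{i_k},y$.

If $k<k_0$, this is at least $|x-y|-2sk_0$. If $k\ge k_0$, Step 1 gives $2sk\le\ell/2$, so it is at least $\ell/2-2s$. This proves (11).

**Step 3: a test function that is flat near the data.** Given a 1-Lipschitz $f_0$, define
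$$f(x)=\inf_y\{f_0(y)+2\kappa(x,y)\}.$$
By (11), $f_0-4sk_0\le f\le f_0$. Also $|f(x)-f(y)|\le2\kappa(x,y)$. Thus $f$ is 2-Lipschitz and constant on every ball $B(X_i,s)$. Consequently,
$$|\nabla(f\circ g)|\le2L\,\mathbf 1\{\operatorname{dist}(g,\mathcal X)\ge s\}\quad\text{a.e.}$$

**Step 4: the Poincaré inequality.** For independent standard Gaussian vectors $Z,Z'$ and Lipschitz $\phi$, the Maurey–Pisier inequality [16] gives
$$\mathbb E|\phi(Z)-\phi(Z')|\le\sqrt{\pi/2}\;\mathbb E|\nabla\phi(Z)|.$$
(Differentiate along $Z\cos\theta+Z'\sin\theta$ for $0\le\theta\le\pi/2$.) The same bound holds for the uniform law on a cube, by composing with the Gaussian distribution function in each coordinate, which is a contraction.

Apply this to $\phi=f\circ g$ and take the supremum over $f_0$. With $\zeta=\mu\{x:\operatorname{dist}(x,\mathcal X)\ge s\}$, we obtain
$$\sigma(\mu)-4sk_0\le3L\zeta.$$
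This is the first assertion.

If $Q(\mathcal X)=1$, then $W_1(\mu,Q)\ge s\zeta$. Two independent copies of an optimal coupling show that $\sigma(Q)\le\sigma(\mu)+2W_1(\mu,Q)$. Hence
$$\sigma(Q)-4sk_0\le(3L/s+2)\,W_1(\mu,Q),$$
which is the second assertion. ∎
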